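\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\rest}{\restriction}
\newcommand{\eps}{\varepsilon}
\newcommand{\SCVF}{\mathrm{SCVF}_{p,\infty}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill$\Box$\medskip}

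\begin{document}
\title{Generic stability and stable domination\\ in separably closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study separably closed valued fields of infinite imperfection degree.
We show that every stable interpretable set is internal to the residue field.
Using this, we prove a conjecture of He and Hils: the generic type of the valuation ring is not stably dominated.
The theory is therefore not metastable over the value group, and we show that no other sort will do.
We also determine which generically stable types of field elements are stably dominated, and we recover the decomposition of types given by metastability, with generic stability in place of stable domination.
\end{abstract}

\section{Generically stable types and valued fields}

Throughout, $\C$ is a monster model of a complete countable theory, and definable sets, $\dcl$ and $\acl$ are taken in $\C^{\eq}$.
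Parameter sets, models and tuples are small, and tuples may be infinite.
`Definable' allows parameters.
Global types are written $\g q,\g r,\g s$, which leaves the letter $p$ for the characteristic.
For stable domination we follow~\cite{HHM08}. Numbered references to~\cite{ACP} are to its arXiv version.

\subsection*{Generic stability and stable domination}

\begin{defi}\rm (\cite{PT})
A global type $\g r$ is \emph{generically stable over $A$} if it is $A$-invariant and, in any infinite Morley sequence of $\g r$ over $A$, each formula of $\g r$ fails for only finitely many terms.
\end{defi}

The first three items below are in Remark~1.8 and Fact~1.9 of~\cite{ACP}. The last is immediate from the definition.

\begin{fact}\label{gs}
Let $\g r$ be generically stable over $A$.
\begin{enumerate}
\item $\g r$ is definable over $A$ and its Morley sequences are totally indiscernible.
\item $\g r$ is the only $A$-invariant global extension of $\g r\rest A$.
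\item $\g r$ is generically stable over every set over which it is invariant.
\item The image of $\g r$ under an $A$-definable function is generically stable over~$A$.
\end{enumerate}
\end{fact}

We recall from~\cite{ACP} that along a generically stable type, auxiliary parameters can be discarded from a definition. This is Lemma~2.1(3) there, and it is the reason why germs of definable functions on such types are strong \cite[Theorem~2.2]{ACP}.

\begin{fact}\label{germ}
Let $\g r(x,y)$ be generically stable over $A$, let $A\subseteq M$ and let $(e,d)\models\g r\rest M$. If $d\in\dcl(Me)$, then $d\in\dcl(Ae)$. The tuple $e$ may be empty.
\end{fact}

The proof of Lemma~2.3 of~\cite{ACP} counts the terms of a long Morley sequence that depend on given parameters. We use a similar count in the converse direction.

\begin{lemma}\label{count}
Let $\g r(x)$ be $A$-invariant. Suppose that for each model $B\supseteq A$, at most $|B|+|x|$ terms of any Morley sequence of $\g r$ over $A$ fail to realize $\g r\rest B$. Then $\g r$ is generically stable over $A$.
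\end{lemma}
\begin{proof}
Suppose $\varphi(x,b)\in\g r$ fails for infinitely many terms of a Morley sequence. By compactness there are $b'\equiv_Ab$ and a Morley sequence of length $(|A|+|x|+\aleph_0)^+$ on all of which $\varphi(x,b')$ fails. By invariance $\varphi(x,b')\in\g r$. A model of size $|A|+\aleph_0$ containing $Ab'$ contradicts the hypothesis.
\end{proof}

A definable set $D$ is \emph{stable} if no formula $\varphi(x,y)$ has the order property with $x$ ranging over $D$. Such a set is stably embedded. We write $\St_A(a)$ for the set of elements of $\dcl(Aa)$ that lie in some $A$-definable stable set.

\begin{defi}\label{sd}\rm
The type $\tp(a/A)$ is \emph{stably dominated} if
$$\tp(B/A\,\St_A(a))\vdash\tp(B/Aa)$$
for every $B\supseteq A$ such that $\St_A(a)$ and $\St_A(B)$ are independent over $A$. A global type $\g r$ is \emph{stably dominated} if for some $A$ it is $A$-invariant and $\g r\rest A$ is stably dominated.
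\end{defi}

\begin{fact}\label{sdfacts} {\rm (\cite[Chapters 3 and 4]{HHM08})}
If $\g r$ is $A$-invariant and $\g r\rest A$ is stably dominated, then so is $\g r\rest B$ for all $B\supseteq A$. If $\tp(a/A)$ is stably dominated and $b\in\dcl(Aa)$, then so is $\tp(b/A)$.
\end{fact}

Let $\Delta$ be a $\emptyset$-definable, stably embedded set such that $\Delta^{\eq}$ contains no infinite stable definable set, and put $\Delta(A)=\dcl(A)\cap\Delta^{\eq}$. \emph{Metastability over $\Delta$}~\cite{HRK} consists of two conditions. One concerns invariant extensions and plays no role here. The other asks that every set be contained in a set $A$ such that $\tp(a/A\,\Delta(Aa))$ is stably dominated for all $a$.

\subsection*{Separably closed valued fields}

From now on the theory is $\SCVF$, that of separably closed, nontrivially valued fields of characteristic $p>0$ and infinite imperfection degree. We write $K$ for the field underlying $\C$, $v\colon K^\times\to\Gamma$ for the valuation, $\OO$ for the valuation ring and $\res\colon\OO\to k$ for the residue map. A subfield $F$ has value group $v(F)$ and residue field $k(F)$. A \emph{ball} is a set $\{x:v(x-c)\geq\gamma\}$ with $\gamma\in\Gamma$, and $\BB$ is the sort of balls. An element of $\Gamma\cup\{\infty\}$ is \emph{large for $F$} if it is greater than all of $v(F)$.

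A small subfield $F$ is \emph{closed} if $K/F$ is separable, that is, if $F$ and $K^p$ are linearly disjoint over $F^p$. A tuple is \emph{$p$-independent over $F$} if none of its entries lies in the field generated by the others over $FK^p$. This is independence in a pregeometry. The following are consequences of Hong's quantifier elimination~\cite{Hong}.

\begin{fact}\label{qe}
\begin{enumerate}
\item Every isomorphism of valued fields between closed subfields is elementary.
\item Each small $A\subseteq K$ lies in a least closed subfield $\Lambda(A)$, and $\Lambda(A)\subseteq\dcl(A)$.
\item A closed subfield is a model if and only if it is separably closed, nontrivially valued and of infinite imperfection degree.
\item If $F$ is closed, every small separable valued field extension of $F$ embeds in $K$ over $F$ with closed image.
\end{enumerate}
\end{fact}

We use the following standard algebra freely.

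\begin{remark}\label{algebra}
\begin{enumerate}
\item Let $F$ be closed and let $t$ be $p$-independent over $F$. Then $t$ is algebraically independent over $F$, and every small subfield $L$ with $L=FL^p(t)$ is closed. This covers separable algebraic extensions of $F(t)$, and composita of $F$ with perfect subfields of $K$.
\item Let $F\subseteq N$ be closed and let $t$ be a relative $p$-basis of $N/F$, so that $N=FN^p(t)$. Then $t$ is $p$-independent over $F$. It is empty if and only if $N\subseteq FK^p$.
\item A separable extension of a model $M$ is regular. The algebraic closure $M^{\alg}$ is purely inseparable over $M$, and $M$ is dense in it. In particular the two fields have the same residue field, value group and balls.
\item Each $K^{p^n}$ is dense in $K$. By saturation, given a small subfield $F$, every ball contains elements of the perfect field $K^{p^\infty}=\bigcap_nK^{p^n}$ outside $F$, and also elements outside $FK^p$.
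\end{enumerate}
\end{remark}

The field $K^{\alg}$ is a model of the theory ACVF of algebraically closed valued fields. It realizes all types over small sets, because a nonalgebraic $1$-type is finitely satisfiable in the dense subfield $K$.

\begin{ex}\label{q}
There is a global type $\g q$, generically stable over $\emptyset$, such that for every model $B$,
$$a\models\g q\rest B\quad\Longleftrightarrow\quad a\in\OO,\ \ \res(a)\notin k(B)\ \text{ and }\ a\notin BK^p.$$
It is invariant under the maps $x\mapsto\alpha x+\beta$ with $\alpha\in\OO^\times$ and $\beta\in\OO$.
\end{ex}
\begin{proof}
Such elements $a$ exist by Remark~\ref{algebra}.4. The field $B(a)$ is closed and carries the Gauss valuation, so the conditions determine a complete type over~$B$. Both invariance statements are clear. The terms of a Morley sequence are $p$-independent and have algebraically independent residues. So at most $|B|$ of them lie in $BK^p$ or have residue in $k(B)$, and Lemma~\ref{count} applies.
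\end{proof}

This is the type considered by He and Hils~\cite{HH}, who also note its generic stability. The next lemma is well known at least for $k$ and $\Gamma$.

\begin{lemma}\label{induced}
Let $M$ be a model. A subset of a finite product of the sorts $k,\Gamma,\BB$ is definable over $M$ in $\C$ if and only if it is definable over $M^{\alg}$ in $K^{\alg}$. In particular $k$ is a stably embedded pure algebraically closed field.
\end{lemma}
\begin{proof}
Represent an element of $k$ by a lift, an element of $\Gamma$ by a field element of that value, and a ball by a centre together with a representative of its radius. The representatives of a given tuple form an open set. Quantifier elimination in ACVF gives the implication from right to left, after raising polynomials to a power of $p$ to bring their coefficients into $M$.

For the converse it suffices, by compactness, to show that tuples $e,e'$ with the same type over $M^{\alg}$ in $K^{\alg}$ have the same type over $M$ in $\C$. Represent $e$ by a tuple $x$ from $K^{p^\infty}$ that is algebraically independent over $M$. Represent $e'$ by a tuple $x'$ from $K^{\alg}$ with the same ACVF-type as $x$ over $M^{\alg}$. Adding to $x'$ elements whose values are large for $M^{\alg}(x')$ changes neither $e'$ nor the value of any polynomial over $M^{\alg}$ at $x'$. So we may take $x'$ in $K^{p^\infty}$ too. The fields generated over $M$ by the $p^n$-th roots of $x$ and of $x'$, for all $n$, are then closed and isomorphic as valued fields. Apply Fact~\ref{qe}.1.
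\end{proof}

We need two results of Haskell, Hrushovski and Macpherson on ACVF. The first is contained in Lemma~2.6.2 of~\cite{HHM06}, given elimination of imaginaries. For the second see Chapter~12 of~\cite{HHM08}, especially Proposition~12.11 and Theorem~12.18. A definable set is \emph{internal to $k$} if it is the image of a definable subset of some $k^m$ under a definable function.

\begin{fact}\label{acvf1}
In ACVF, a definable set in any imaginary sort is internal to $k$, or else it has a definable subset that maps definably onto an infinite subset of $\Gamma$.
\end{fact}

\begin{fact}\label{acvf2}
Work in ACVF. Let $C$ be algebraically closed and maximally complete, and let $L$ be a valued field extension of $C$.
\begin{enumerate}
\item $\tp(L/C\cup v(L))$ has a global extension $\g s$ that is generically stable (indeed stably dominated) over $\acl(C\cup v(L))$.
\item Suppose $v(L)=v(C)$. If $B\supseteq C$ is a field and $k(L)$ and $k(B)$ are algebraically independent over $k(C)$, then $L\models\g s\rest B$.
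\end{enumerate}
\end{fact}

Call a model $M$ of $\SCVF$ \emph{good} if $M^{\alg}$ is maximally complete. Good models take the place of the separably maximally complete fields of~\cite{HKR}.

\begin{lemma}\label{good}
Every small set is contained in a good model.
\end{lemma}
\begin{proof}
Let $M_0$ be a model containing the set. Let $C$ be a maximally complete immediate extension of $M_0^{\alg}$. It is algebraically closed. Choose a transcendence basis $s$ of $C$ over $M_0$, and embed the separable closure of $M_0(s)$ in $K$ by Fact~\ref{qe}.4. The image is a good model.
\end{proof}

\section{Main results}

\subsection*{Stable sets}

In finite imperfection degree, Hils, Kamensky and Rideau~\cite{HKR} showed that a separably closed valued field has only the geometric imaginaries of ACVF, and that its theory is metastable over $\Gamma$. In infinite degree there are further imaginaries, such as the elements of $K/K^p$. We show that they add nothing to the stable sets.

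The proof does not classify imaginaries. We show that a definable function either is unchanged by small generic displacements, or is injective on a line whose parameter ranges over $\OO\cap K^p$. The first lemma reduces this to a question about finitely generated fields.

\begin{lemma}\label{finite}
Let $M$ be a model, $L/M$ a small field extension, $c$ a finite tuple from $L$ and $\varphi(x)$ a formula over $M$. There is a finitely generated subextension $L_0/M$ containing $c$ with the following property. Let $L_1,L_2$ be fields between $L_0$ and $L$, and let $\tau_i\colon L_i\to K$ be field embeddings over $M$ with closed images. If $\tau_1$ and $\tau_2$ induce the same valuation ring on $L_0$, then $\models\varphi(\tau_1c)\leftrightarrow\varphi(\tau_2c)$.
\end{lemma}
\begin{proof}
Consider the following conditions on two maps $\tau_1,\tau_2\colon L\to K$:
\begin{itemize}
\item both are field embeddings over $M$, and they induce the same valuation ring;
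\item both send tuples linearly independent over $L^p$ to tuples linearly independent over $K^p$;
\item $\varphi(\tau_1c)\wedge\neg\varphi(\tau_2c)$ holds.
\end{itemize}
They form a partial type. If the lemma fails, any finite part of it is satisfied by a counterexample for a sufficiently large $L_0$. Here we use that a tuple from $L_i$ which is independent over $L^p$ is independent over $L_i^p$. By saturation the whole type is realized. The images of $L$ are then closed, so $\tau_2\tau_1^{-1}$ is elementary by Fact~\ref{qe}.1. This contradicts the last condition.
\end{proof}

Note that any larger finitely generated subextension has the same property.

Let $M$ be a model and let $N_0=M(u,w)$ be a valued field. Assume that $u=(u_1,\dots,u_n)$ is algebraically independent over $M$, that $n\geq1$, and that $w$ is separable over $M(u)$ with monic minimal polynomial $P(u,W)$. By an \emph{embedding} of $N_0$ we mean an embedding of valued fields into $K$ over $M$.

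A tuple $\eps\in(K^\times)^n$ is \emph{transversal} over a subfield $F$ if its entries have a common value that is large for $F$, and the elements $\res(\eps_i/\eps_1)$ for $2\leq i\leq n$ are algebraically independent over $k(F)$.

\begin{lemma}\label{move}
Let $\sigma$ be an embedding of $N_0$, and let $\eps\in K^n$ have all its values large for $\sigma N_0$.
\begin{enumerate}
\item There is a unique embedding $\sigma_\eps$ such that $\sigma_\eps u=\sigma u+\eps$ and $v(\sigma_\eps z-\sigma z)$ is large for $\sigma N_0$ for all $z\in N_0$. Its image has the same value group and residue field as $\sigma N_0$.
\item There is $\delta\in v(\sigma N_0)$, not depending on $\eps$, such that $\sigma_\eps w$ is the only root of $P(\sigma u+\eps,W)$ in the ball of radius $\delta$ around $\sigma w$.
\item Suppose that $\eps$ is transversal over $\sigma N_0$, that $\sigma'$ is another embedding and that $\eps'$ is transversal over $\sigma'N_0$. Then there is an isomorphism of valued fields
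$$\sigma N_0\cdot\sigma_\eps N_0\longrightarrow\sigma'N_0\cdot\sigma'_{\eps'}N_0$$
that sends $\sigma z$ to $\sigma'z$ and $\sigma_\eps z$ to $\sigma'_{\eps'}z$ for all $z\in N_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The elements of $K$ whose value is large for $\sigma N_0$ form the maximal ideal $\g m'$ of a valuation ring $\OO'$ containing $\OO$ and $\sigma N_0$. This ring is henselian, since $K$ is separably closed. The substitution $u\mapsto\sigma u+\eps$ defines a homomorphism $M(u)\to\OO'$ congruent to $\sigma$ modulo $\g m'$. By Hensel's lemma it has a unique extension to $N_0$ with the same property. For $z\neq0$ we have $\sigma_\eps z/\sigma z\in1+\g m'$, which gives the remaining assertions.

2. Choose $\delta\in v(\sigma N_0)$ greater than $v(\sigma w-w')$ for all the other roots $w'$ of $P(\sigma u,W)$. By Hensel's lemma, congruence modulo $\g m'$ is a bijection between the roots of $P(\sigma u,W)$ and those of $P(\sigma u+\eps,W)$.

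3. For coefficients $c_\alpha\in\sigma N_0$, transversality gives
$$v\Big(\sum_\alpha c_\alpha\eps^\alpha\Big)=\min_\alpha\big(v(c_\alpha)+|\alpha|\,v(\eps_1)\big).$$
Such values are compared first by the degree $|\alpha|$ and then by $v(c_\alpha)$. So $\sigma'\sigma^{-1}$ extends to an isomorphism of valued fields $\sigma N_0(\eps)\to\sigma'N_0(\eps')$ sending $\eps$ to $\eps'$. Extend it to an isomorphism of valued fields between the separable closures in $K$. By the uniqueness in~1, it carries $\sigma_\eps$ to $\sigma'_{\eps'}$.
\end{proof}

\begin{prop}\label{balls}
Let $D$ be a set definable over a model $M$, and suppose that there is no definable injection $\OO\to D$. Let $N\supseteq M$ be closed, let $d\in D\cap\dcl(N)$, and let $\gamma\in\Gamma$ be large for $N$. Then $d\in\dcl(Mb)$ for a finite tuple $b$ of balls with centres in $N$ and radii in $v(N)\cup\{\gamma\}$.
\end{prop}
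\begin{proof}
Write $d=f(a)$, where $a$ is a finite tuple from $N$ and $f\colon K^{|a|}\to D$ is definable over $M$. Apply Lemma~\ref{finite} to the field $L=\Frac(N\otimes_MN)$, the tuple $(a\otimes1,1\otimes a)$ and the formula $f(x)=f(x')$. Enlarging $L_0$, we may assume that $L_0=\Frac(N_0\otimes_MN_0)$, where $N_0\subseteq N$ is finitely generated over $M$ and contains~$a$.

If $N_0=M$ there is nothing to prove. Otherwise write $N_0=M(u,w)$ as above, which is possible because $N_0/M$ is separable. Let $\iota\colon N_0\to K$ be the inclusion.

\medskip\noindent
{\em Claim.} If $\eps$ is transversal over $N_0$ and $p$-independent over $N$, then $f(\iota_\eps a)=d$.

\noindent
{\em Proof of claim.} The compositum $N\cdot\iota_\eps N_0$ is separable algebraic over $N(\eps)$, so it is closed. As $u+\eps$ is algebraically independent over $N$, the fields $N$ and $\iota_\eps N_0$ are linearly disjoint over $M$. We thus obtain an embedding $\tau_1$ of $\Frac(N\otimes_MN_0)$ with closed image.

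The field $N_0$ need not be closed. By Fact~\ref{qe}.4 it has an embedding $\sigma$ with closed image, and then $\sigma u$ is $p$-independent over $M$. By Remark~\ref{algebra}.4, choose $y\in K^n$ that is both transversal and $p$-independent over $\sigma N_0$. For $\lambda\in\OO\cap K^p$ put $\sigma^\lambda=\sigma_{\lambda y}$. By Lemma~\ref{move}.2, the function $\lambda\mapsto f(\sigma^\lambda a)$ is definable.

Let $\lambda,\mu\in\OO\cap K^p$ be distinct. The tuples $(\sigma u+\lambda y,\sigma u+\mu y)$ and $(\sigma u,y)$ generate the same field over $MK^p$, so the first is $p$-independent over $M$. Hence $(\sigma^\lambda,\sigma^\mu)$ defines an embedding $\tau_2$ of $L_0$ with closed image. By Lemma~\ref{move}.1, we have $\sigma^\mu=(\sigma^\lambda)_{(\mu-\lambda)y}$, and $(\mu-\lambda)y$ is transversal over $\sigma^\lambda N_0$. So by Lemma~\ref{move}.3, $\tau_1$ and $\tau_2$ induce the same valuation ring on $L_0$. The choice of $L_0$ now gives
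$$f(a)=f(\iota_\eps a)\quad\Longleftrightarrow\quad f(\sigma^\lambda a)=f(\sigma^\mu a).$$
If the left side were false, $\lambda\mapsto f(\sigma^\lambda a)$ would be injective on $\OO\cap K^p$. Composing it with Frobenius would give a definable injection $\OO\to D$. This proves the claim.

\medskip
For $1\leq i\leq n$ let $b_i$ be the ball of radius $\gamma$ around $u_i$. Let $b_0$ be the ball around $w$ given by Lemma~\ref{move}.2, and put $b=(b_0,\dots,b_n)$. Choose $c$ with $v(c)=\gamma$. Let $\g q_b$ be the image under $x\mapsto u+cx$ of the Morley power $\g q^{(n)}$. By the affine invariance in Example~\ref{q}, this type does not depend on $c$ or on the centres $u_i$. So it is invariant over $b$.

Write $a=R(u,w)$ with $R$ a tuple of polynomials in $w$ over $M(u)$. Let $h(u')$ be $f(R(u',w'))$, where $w'$ is the root of $P(u',W)$ in $b_0$, whenever this makes sense and that root is unique. The partial function $h$ is definable over $Mb_0$.

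If $u'$ realizes $\g q_b$ over a model containing $N$ and $c$, then $\eps=u'-u$ satisfies the hypotheses of the claim, and so $h(u')=f(\iota_\eps a)=d$. The formula $h(x)=d$ therefore belongs to $\g q_b$. Every automorphism fixing $Mb$ fixes both $\g q_b$ and $h$, hence fixes $d$.
\end{proof}

\begin{theorem}\label{internal}
In $\SCVF^{\eq}$, every stable definable set is internal to $k$. If $M$ is a model and $N\supseteq M$ is closed, then $\St_M(N)\subseteq\dcl(M\cup k(N))$.
\end{theorem}
\begin{proof}
Let $D$ be stable and definable over $M$. No definable subset of $D$ maps definably onto an infinite subset of $\Gamma$. In particular there is no definable injection $\OO\to D$. By Proposition~\ref{balls} and compactness, $D$ is a finite union of images of $M$-definable functions $h\colon X\to D$ with $X\subseteq\BB^m$.

Fix such an $h$ and let $E$ be the relation $h(x)=h(x')$. By Lemma~\ref{induced}, $X$ and $E$ are definable in $K^{\alg}$. By the same lemma, definable maps in $K^{\alg}$ between $X/E$, $\Gamma$ and powers of $k$ are also definable in $\C$. As $X/E$ embeds definably in $D$, Fact~\ref{acvf1} shows that it is internal to $k$, first in $K^{\alg}$ and then in $\C$. So $D$ is internal to $k$.

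Since $M$ is a model, there is an $M$-definable surjection onto $D$ from a subset of some $k^m$. The fibre over $d\in D\cap\dcl(N)$ has a code in $k\cap\dcl(N)$, and $d$ is definable over $M$ and this code. It remains to see that $k\cap\dcl(N)\subseteq\dcl(k(N))$. The separable closure of $N$ is a model, with residue field $k(N)^{\alg}$. Every automorphism of $k(N)^{\alg}$ over $k(N)$ lifts to an automorphism of that valued field over $N$, and the lift is elementary. So $k\cap\dcl(N)$ is purely inseparable over $k(N)$.
\end{proof}

\subsection*{The conjecture of He and Hils}

He and Hils conjectured that $\g q$ is not stably dominated, and observed that $\SCVF$ would then fail to be metastable over $\Gamma$ \cite[Conjecture~8.2 and Remark~8.3]{HH}. Theorem~\ref{internal} describes the stable part of $\g q$ over a model. Fact~\ref{germ} carries the description down to any base, including one with imaginary parameters.

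\begin{lemma}\label{stq}
For any set $A$ and any $a\models\g q\rest A$, we have $\St_A(a)\subseteq\dcl(A,\res(a))$.
\end{lemma}
\begin{proof}
Let $d=f(a)\in\St_A(a)$, with $f$ definable over $A$. Choose a model $M\supseteq A$ with $a\models\g q\rest M$. The field $M(a)$ is closed and has residue field $k(M)(\res(a))$. So $d\in\dcl(M,\res(a))$ by Theorem~\ref{internal}. The image of $\g q$ under $x\mapsto(\res(x),f(x))$ is generically stable over $A$, and Fact~\ref{germ} gives $d\in\dcl(A,\res(a))$.
\end{proof}

\begin{theorem}\label{main}
There is no set $A$ for which $\g q\rest A$ is stably dominated.
\end{theorem}
\begin{proof}
Let $M\supseteq A$ be a model and let $a\models\g q\rest M$. Choose $a^*\in K^{p^\infty}$ with $\res(a^*)=\res(a)$. Let $M_1$ be the separable closure of the field generated over $M$ by all the $p^n$-th roots of $a^*$. This is a model, and $M_1K^p=MK^p$. By Lemma~\ref{stq}, $\St_A(a)\subseteq\dcl(M_1)$.

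Let $b\models\g q\rest M_1a$. Since $K^p$ is dense, there is $b'\in a+K^p$ with $\res(b')=\res(b)$. As $a\notin M_1K^p$, also $b'\notin M_1K^p$. Thus $b'\models\g q\rest M_1$, and so $b$ and $b'$ have the same type over $A\,\St_A(a)$.

By Lemma~\ref{stq} again, $\St_A(b)\subseteq\dcl(A,\res(b))$. Since $\res(b)$ is generic in $k$ over $M_1$, the sets $\St_A(a)$ and $\St_A(b)$ are independent over $A$. But $b'-a\in K^p$ and $b-a\notin K^p$. So Definition~\ref{sd} fails for $B=Ab$.
\end{proof}

\begin{remark}
The image of $\g q$ in $K/K^p$ is a nonalgebraic generically stable type whose stable part is trivial over every base.
\end{remark}
\begin{proof}
In the notation of the last proof, any $d\in\St_A(a+K^p)$ lies in $\dcl(M_1)$. It also lies in $\dcl(Ab')$, and $b'\models\g q\rest M_1$. So $d\in\dcl(A)$ by Fact~\ref{germ}.
\end{proof}

\subsection*{Generic stability over the value group}

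We next show how much of metastability survives. As in~\cite{HKR}, we transfer Fact~\ref{acvf2} from ACVF. The new feature is that a relative $p$-basis has to be carried along.

\begin{theorem}\label{weak}
Let $M$ be a good model, let $N\supseteq M$ be closed, and put $A=M\cup v(N)$. Then $\tp(N/A)$ has a global extension $\g r_N$ that is generically stable over $\acl(A)$.
\end{theorem}
\begin{proof}
Let $t$ be a relative $p$-basis of $N/M$. Apply Fact~\ref{acvf2} to $M^{\alg}\subseteq NM^{\alg}$, and let $\g s$ be the resulting ACVF-type, restricted to the variables for $N$. For a model $B\supseteq A$, declare that a tuple $N'$ from $K$ realizes $\g r_N\rest B$ if
\begin{quote}
$N'\models\g s\rest B^{\alg}$ and the copy $t'$ of $t$ is $p$-independent over $B$.
\end{quote}
These conditions determine the valued field $N'B$. They also imply that it is closed, by Remark~\ref{algebra}.1. So they determine at most one type over $B$.

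To see that they are consistent, let $N'\models\g s\rest B^{\alg}$ in $K^{\alg}$. The Zariski locus of a finite subtuple under $\g s$ is defined over field elements that are algebraic, in ACVF, over $M^{\alg}\cup v(N)$. Such elements lie in $M^{\alg}$. So $N'$ and $B$ are algebraically independent over $M$, and hence linearly disjoint. It follows that $N'B/B$ is separable, with relative $p$-basis $t'$. Now embed $N'B$ in $K$ over $B$ with closed image.

We thus have a global type $\g r_N$, invariant over every model containing $A$. For any realization $N'$ of $\g r_N\rest B$, the map $N\to N'$ is an isomorphism of closed valued subfields that fixes $M$ and every element of $v(N)$. So $\g r_N$ extends $\tp(N/A)$.

Let $(N_i)_i$ be a Morley sequence of $\g r_N$ over a model $B_0\supseteq A$, and let $B\supseteq B_0$ be a model. The sequence is also a Morley sequence of $\g s$, so all but $|B|+|N|$ of its terms realize $\g s\rest B^{\alg}$. The concatenation of the $t_i$ is $p$-independent over $B_0$, so all but $|B|$ of the $t_i$ are $p$-independent over $B$. By Lemma~\ref{count}, $\g r_N$ is generically stable over $B_0$, and in particular definable.

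Finally, $\g s$ has boundedly many conjugates over $A$, and hence so does $\g r_N$. Therefore $\g r_N$ is definable over $\acl(A)$, and Fact~\ref{gs}.3 applies.
\end{proof}

If $a$ is a tuple from $K$ and $N=\Lambda(Ma)$, then $v(N)$ is interdefinable with $\Gamma(Ma)$. So over a good model every type of field elements becomes generically stable once its values are named. By \cite[Theorem~2.2]{ACP}, germs of definable functions on the resulting types are strong. Corollary~\ref{classify} will show exactly when this already follows from the corresponding theorem for stably dominated types in~\cite{HHM08}.

\begin{lemma}\label{dom}
Let $M$ be good, and let $N\supseteq M$ be closed with $v(N)=v(M)$ and $N\subseteq MK^p$. If $B\supseteq M$ is a set and $k(N)$ is independent from $B$ over $M$, then $N\models\g r_N\rest B$.
\end{lemma}
\begin{proof}
Extend $B$ to a model $B'$ such that $k(N)$ and $k(B')$ are algebraically independent over $k(M)$. By Fact~\ref{acvf2}.2, $N$ realizes $\g s$ over $(B')^{\alg}$. The condition on $t$ in the definition of $\g r_N$ is vacuous.
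\end{proof}

\begin{cor}\label{classify}
Let $\g r$ be the type of a tuple of field elements, generically stable over a good model $M$. Let $a\models\g r\rest M$ and $N=\Lambda(Ma)$. The following are equivalent:
\begin{enumerate}
\item $\g r$ is stably dominated.
\item $\g r\rest M$ is stably dominated.
\item $N\subseteq MK^p$.
\end{enumerate}
\end{cor}
\begin{proof}
An $M$-definable function into $\Gamma$ is constant along a Morley sequence of $\g r$, by total indiscernibility. Its value at $a$ therefore lies in $v(M)$, and so $v(N)=v(M)$. Thus $\g r_N$ is $M$-invariant, and by Fact~\ref{gs}.2 its restriction to the variables for $a$ is $\g r$.

\emph{3} $\Rightarrow$ \emph{2}. Suppose that $\St_M(a)$ and $\St_M(B)$ are independent over $M$. As $k$ is stably embedded, $k(N)$ is independent from $B$ over $M$. By Lemma~\ref{dom}, $a\models\g r\rest B$. The same holds for each conjugate $B'$ of $B$ over $M\,\St_M(a)$. By invariance of $\g r$ we get $B'\equiv_{Ma}B$.

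\emph{2} $\Rightarrow$ \emph{1} is trivial.

\emph{1} $\Rightarrow$ \emph{3}. Suppose $b\in N\setminus MK^p$. The extension $M^{\alg}(b)/M^{\alg}$ adds no values, and it is not immediate because $M$ is good. So there are $m,c\in M^{\alg}$ such that $b'=(b-m)/c$ lies in the valuation ring and has residue outside $k(M)$. By density we may take $m,c\in M$. Then $b'\models\g q\rest M$.

By Fact~\ref{gs}.2, the $M$-definable function taking $a$ to $b'$ maps $\g r$ to $\g q$. If $\g r$ were stably dominated, Fact~\ref{sdfacts} would make $\g q$ stably dominated, contrary to Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{notmeta}
$\SCVF$ is not metastable over $\Gamma$, nor over any other $\Delta$.
\end{cor}
\begin{proof}
Let $\Delta$ be stably embedded, with no infinite stable definable set in $\Delta^{\eq}$. Let $A$ be any set and let $a\models\g q\rest A$.By Theorem~\ref{main} it is enough to show that every $d\in\Delta(Aa)$ lies in $\dcl(A)$.

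No definable subset of $\Delta^{\eq}$ maps definably onto an infinite subset of some $k^m$. Otherwise the codes of the fibres would form an infinite stable set in $\Delta^{\eq}$. In particular $\OO$ has no definable injection into $\Delta^{\eq}$.

Choose models $A\subseteq M\subseteq M'$ such that $M'$ is good, $a\models\g q\rest M'$, and some $\gamma\in v(M')$ is large for $M$. Then $\gamma$ is large for $M(a)$. By Proposition~\ref{balls}, $d$ is definable over $M$ and finitely many balls with centres in $M(a)$ and radii in $v(M')$. Take $a^*\in K^{p^\infty}$ with $v(a^*-a)$ large for $M'(a)$. Substituting $a^*$ for $a$ in the centres does not change the balls, so $d\in\dcl(M'a^*)$.

Let $N$ be generated over $M'$ by all the $p^n$-th roots of $a^*$. It is closed and contained in $M'K^p$. It has value group $v(M')$, and its residue field is algebraic over $k(M')(\res(a))$.

If $\res(a)$ were algebraic over $M'd$, the code of its finite set of conjugates would be a tuple from $k$ lying in $\dcl(M'd)$ but not in $\acl(M')$. This would give a definable map of the kind just excluded. So $k(N)$ is independent from $d$ over $M'$, and $N\models\g r_N\rest M'd$ by Lemma~\ref{dom}. Since $d\in\dcl(N)$ and $\g r_N$ is $M'$-invariant, it follows that $d\in\dcl(M')$. Fact~\ref{germ} now gives $d\in\dcl(A)$.
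\end{proof}

Together with \cite[Corollary~6.11]{HKR}, this shows that a separably closed, nontrivially valued field of characteristic $p$ has a metastable theory exactly when its imperfection degree is finite.

\end{document}
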